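# A short proof for two-variable logic with two successor relations on finite linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira proved that finite satisfiability is NExpTime-complete for two-variable first-order logic with unary predicates and the successor relations of two linear orders. We give a short proof of this theorem. After a greedy colouring, a model is described by two walks in graphs of exponential size, and the walks are tied together by linear equations.

## 1. Introduction

Two-variable first-order logic (FO²) has a NExpTime-complete satisfiability problem [7]. This remains so over words [5], and it is natural to ask how much more order the logic can be given. With two successor relations, a finite structure is a pair of paths through the same elements. A formula can force the paths to share an edge, and it can forbid them to. A decision procedure has to control both effects while keeping each path in one piece.

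The problem was first considered by Manuel [10], and its NExpTime-completeness is due to Figueira [6], who also reports an error in the earlier argument. Figueira cuts a model into *blocks*, the maximal stretches that the two paths have in common. Two surgeries on minimal models show that blocks can be taken short and of few kinds. The blocks are then reassembled with Hall's theorem, treating rare and frequent kinds separately, and the problem is finally reduced to Parikh images of regular languages.

We prove the same theorem without the surgeries, the matching argument or the separate placement of rare blocks. The main observation is that the two orders need not be treated alike. If the first order spells out the whole model, then the second only needs to know *the two ends* of each block, so the length and the contents of blocks never have to be bounded. A colouring ensures that every rearrangement of the blocks with matching ends is harmless.

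More general results are known. Charatonik and Witkowski [4], and later Charatonik, Guskov, Pratt-Hartmann and Witkowski [3], obtain NExpTime for two-variable logic with counting and further binary predicates over two forests. Jeż, Michaliszyn and Witkowski [9] decide finite satisfiability for any number of successors in 2ExpSpace, by a signed count that cancels structures with cycles. We do not use or reprove these results. In our setting the paths are built as lists, so there are no cycles to eliminate.

Most of our ingredients are borrowed. Colouring a model so that local types determine which neighbours coincide is Pratt-Hartmann's technique of chromatic structures and star types [13]. Our colours and views are essentially the colours and profiles of [9] for two successors. Colours used only once play the part of the kings of [7]. Blocks appear in [6, 11], and recording a piece of a word by its two ends is in the spirit of the counter constructions of [11]. Parikh images were brought to this problem in [10, 6], and their description by flows is standard [14]. Our contribution is the asymmetric characterisation in Proposition 2 and the short proof that it yields.

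## 2. Preliminaries

We write $[n]=\{1,\dots,n\}$, and we fix a finite set $V$ of unary predicates, those of the formula at hand.

### 2.1. Structures

A **structure** consists of a finite non-empty set $U$, two linear orders $<_1,<_2$ on $U$, and a valuation $\sigma:U\to 2^V$.

Let $D=\{-2,-1,0,1,2\}$ be the set of **directions**. For $u\in U$ we put $u^0=u$. For $i\in\{1,2\}$, we let $u^{i}$ be the successor and $u^{-i}$ the predecessor of $u$ in $<_i$, when they exist. The **neighbourhood** $N(u)$ is the set of those $u^d$, $d\in D$, that exist. The **neighbourhood type** of two elements is
$$\mathrm{nt}(u,v)=\{d\in D\mid u^d=v\}.$$
It is empty exactly when $v\notin N(u)$.

### 2.2. FO² with two successors

The formulas of $\mathrm{FO}^2(\rightarrow,\downarrow)$ are the first-order formulas in the variables $x,y$ built from unary predicates, equality, and two binary symbols $\rightarrow$ and $\downarrow$. The **satisfiability problem** asks whether a given sentence holds in some structure.

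**Semantics.** We read $u\rightarrow v$ as $u^1=v$, and $u\downarrow v$ as $u^2=v$. The orders themselves cannot be mentioned. Hence the truth of a quantifier-free formula at $(u,v)$ is determined by $\sigma(u)$, $\sigma(v)$ and $\mathrm{nt}(u,v)$, and can be computed from them in polynomial time.

**Scott normal form.** From any sentence one can compute in polynomial time a sentence
$$\varphi=\forall x\forall y\,\chi\ \wedge\ \bigwedge_\ell\forall x\exists y\,\psi_\ell ,$$
with $\chi$ and the $\psi_\ell$ quantifier-free and with some fresh unary predicates, such that a structure satisfies the original sentence if and only if some expansion of it satisfies $\varphi$ (see [8]). We only consider sentences of this form.

## 3. Results

**Theorem 1** (Figueira [6]). *Satisfiability of $\mathrm{FO}^2(\rightarrow,\downarrow)$ is NExpTime-complete.*

Existentially quantified sets can be treated as fresh unary predicates, so the theorem carries over to the existential monadic second-order closure of the logic.

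**Corollary 1.** *Satisfiability of $\mathrm{EMSO}^2(\rightarrow,\downarrow)$ is NExpTime-complete.*

The lower bound is known [5] and needs no binary relation. A proof is recalled in the appendix. For the upper bound we rely, besides the normal form, on two classical facts.

- *Euler's theorem.* A connected directed multigraph in which every vertex has equal in-degree and out-degree has a closed walk that uses each edge exactly once.
- *Integer programming.* Deciding whether a system of linear equations and inequalities with integer coefficients has a solution in the non-negative integers is in NP [12].

**Proof sketch.** In Section 4 we colour a structure and label each element by the colours around it, its *view*. The truth of $\varphi$ depends only on which views occur and which colours occur exactly once. In Section 5 we characterise the words of views that come from structures. In Section 6 we test this characterisation with an integer program of exponential size.

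## 4. Colours and views

The set of **colours** is $C=2^V\times[17]$. A **colouring** of a structure is a map $\kappa:U\to C$ that has $\sigma$ as its first component and is injective on every neighbourhood.

**Lemma 1.** *Every structure has a colouring.*

*Proof.* An element has at most $4$ neighbours other than itself, and each of them has at most $3$ further ones. So it shares a neighbourhood with at most $4+4\cdot3=16$ other elements, and the second components can be chosen greedily. ∎

**Definition 1** (View). A **view** is a map $p:D\to C\cup\{\bot\}$ such that $p(0)\ne\bot$ and, for each $i\in\{1,2\}$, no colour occurs twice among $p(-i),p(0),p(i)$.

In a coloured structure, the **view of $u$** sends $d$ to $\kappa(u^d)$ if $u^d$ exists, and to $\bot$ otherwise. The **summary** of the structure is the pair $(P,K)$, where $P$ is the set of views of its elements and $K$ is the set of colours used exactly once.

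There are at most $(17\cdot2^{|V|}+1)^5$ views. For a set $P$ of views we write $C_P=\{p(0)\mid p\in P\}$.

**Proposition 1.** *Whether a coloured structure satisfies $\varphi$ depends only on its summary $(P,K)$, and can be decided from the summary in time polynomial in $|P|$ and $|\varphi|$.*

*Proof.* Let $u$ have view $p$. We claim that the set $\{(\kappa(v),\mathrm{nt}(u,v))\mid v\in U\}$ equals
$$T_p=\{(c,p^{-1}(c))\mid c\in C\cap p(D)\}\ \cup\ \{(c,\emptyset)\mid c\in C_P\setminus(K\cap p(D))\}.$$
Since $\kappa$ is injective on $N(u)$, the elements $v\in N(u)$ contribute exactly the first set. For the same reason, a colour of $C_P$ occurs outside $N(u)$ unless it occurs in $N(u)$ and is used only once. So the other elements contribute exactly the second set.

The colour $p(0)$ and a member of $T_p$ give the two valuations and the neighbourhood type needed to evaluate a quantifier-free formula. Thus $\varphi$ holds if and only if, for every $p\in P$, all members of $T_p$ make $\chi$ true and each $\psi_\ell$ is made true by some member of $T_p$. ∎

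## 5. Blocks and dominoes

The **word** of a coloured structure lists the views of its elements in the order $<_1$. In this section we determine which words arise in this way.

For views $p,q$ and a direction $d\neq0$, we write
$$p\rhd_d q\quad\text{if}\quad p(d)=q(0)\ \text{ and }\ q(-d)=p(0).$$
The views of $u$ and $u^d$ are always related in this way. Note that $p\rhd_{-d}q$ means the same as $q\rhd_d p$.

A view also shows whether the second order runs along the outgoing or the incoming edge of the first order, and in which sense. For $e\in\{2,-2\}$, we put
$$\mathrm{out}(p)=e\ \text{ if }\ p(e)=p(1)\ne\bot,\qquad\qquad \mathrm{in}(p)=e\ \text{ if }\ p(-e)=p(-1)\ne\bot .$$
When no $e$ qualifies, the value is $0$. By Definition 1, at most one $e$ qualifies in each case. Moreover,
$$\text{if }\mathrm{in}(p)\text{ and }\mathrm{out}(p)\text{ are both non-zero, then they are equal.}\tag{1}$$
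Indeed, $\mathrm{out}(p)=e$ and $\mathrm{in}(p)=-e$ would give $p(1)=p(e)=p(-1)\neq\bot$, against Definition 1.

**Definition 2** (Row, block). A **row** is a non-empty word $p_1\cdots p_n$ of views such that $p_1(-1)=p_n(1)=\bot$ and, for all $j<n$,
$$p_j\rhd_1p_{j+1}\qquad\text{and}\qquad\mathrm{out}(p_j)=\mathrm{in}(p_{j+1}).$$
Its **blocks** are the intervals obtained by cutting $[n]$ after every $j$ with $\mathrm{out}(p_j)=0$. The **traversal** of a block $\{s,\dots,t\}$ is the list $t,t-1,\dots,s$ if $\mathrm{out}(p_s)=-2$, and the list $s,s+1,\dots,t$ otherwise.

Consider a block $\{s,\dots,t\}$ with $s<t$. By (1), all the values $\mathrm{out}(p_j)=\mathrm{in}(p_{j+1})$ with $s\le j<t$ are equal to a single $e\in\{2,-2\}$. For these $j$ we have $p_j(e)=p_j(1)$ and $p_{j+1}(-e)=p_{j+1}(-1)$, so $p_j\rhd_1p_{j+1}$ gives $p_j\rhd_e p_{j+1}$. For either sign of $e$, we conclude:
$$\text{if }k'\text{ immediately follows }k\text{ in the traversal of a block, then }p_k\rhd_2p_{k'}.\tag{2}$$

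**Definition 3** (Domino, column). A **domino** is a pair of views. The domino of a block consists of the views at the start and at the end of its traversal. That is, the block $\{s,\dots,t\}$ has domino $\langle p_s,p_t\rangle$, where
$$\langle a,b\rangle=\begin{cases}(b,a)&\text{if }\mathrm{out}(a)=-2,\\(a,b)&\text{otherwise.}\end{cases}$$
A **column** is a non-empty sequence $(a_1,b_1)\cdots(a_m,b_m)$ of dominoes such that $a_1(-2)=b_m(2)=\bot$ and $b_k\rhd_2a_{k+1}$ for all $k<m$.

For example, let $<_1$ be the usual order on $[6]$, and let $<_2$ list the elements as $5,6,3,2,1,4$. The blocks are $\{1,2,3\}$, $\{4\}$ and $\{5,6\}$. Their dominoes form the column $(p_5,p_6)(p_3,p_1)(p_4,p_4)$, in which $p_2$ plays no part.

**Proposition 2.** *A word $p_1\cdots p_n$ of views is the word of a coloured structure if and only if it is a row whose blocks can be ordered so that their dominoes form a column.*

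*Proof.* [⇒] We may assume that $U=[n]$ and that $<_1$ is the usual order. Clearly $p_1(-1)=p_n(1)=\bot$ and $p_j\rhd_1p_{j+1}$. For $j<n$ and $e\in\{2,-2\}$, injectivity of $\kappa$ on $N(j)$ and on $N(j+1)$ gives
$$\mathrm{out}(p_j)=e\iff j^{\,e}=j+1\iff(j+1)^{-e}=j\iff\mathrm{in}(p_{j+1})=e .$$
So the word is a row, and the traversal of each block lists an interval of $<_2$ in increasing order. These intervals partition $U$. When they are sorted along $<_2$, their dominoes form a column.

[⇐] Let $U=[n]$, with the usual order as $<_1$. Let $\kappa(j)=p_j(0)$, and let $\sigma$ be the first component of $\kappa$. Define $<_2$ by concatenating the traversals of the blocks in the order of the column.

For each $i\in\{1,2\}$, list the letters $p_j$ in the order $<_i$. Consecutive letters are related by $\rhd_i$, the first letter has $\bot$ in direction $-i$, and the last has $\bot$ in direction $i$. For $i=1$ this is part of the definition of a row. For $i=2$ it follows from (2) and the definition of a column. Therefore, for all $j\in U$ and $d\in D$,
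$$p_j(d)=\kappa(j^{\,d})\ \text{ if }j^{\,d}\text{ exists},\qquad p_j(d)=\bot\ \text{ otherwise.}$$

It remains to show that $\kappa$ is injective on $N(j)$. Suppose that $p_j(d)=p_j(e)\ne\bot$ with $d\ne e$. We must show that $j^{\,d}=j^{\,e}$. By Definition 1 we may assume that $d=\pm1$ and $e=\pm2$.

- If $d=1$, then $\mathrm{out}(p_j)=e$. So $j$ and $j+1$ lie in one block, whose traversal makes $j^{\,e}=j+1=j^{\,d}$.
- If $d=-1$, then $\mathrm{out}(p_{j-1})=\mathrm{in}(p_j)=-e$. As in the first case we get $(j-1)^{-e}=j$, that is, $j^{\,e}=j-1=j^{\,d}$.

Hence $\kappa$ is a colouring, and $p_1\cdots p_n$ is the word of the coloured structure. ∎

## 6. Counted walks

Rows and columns are walks in two graphs, and Proposition 2 only asks that they use the same multiset of dominoes. We first recall why conditions of this kind can be checked in NP.

### 6.1. The counted walks problem

> **Problem:** Counted Walks.
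>
> **Input:** Two disjoint directed graphs, each with sets of initial and final vertices, and a system $E$ of linear equations and inequalities with integer coefficients and one variable per vertex.
>
> **Question:** Is there a walk in each graph, from an initial to a final vertex, such that the numbers of visits to the vertices satisfy $E$?

A walk may consist of a single vertex. The following is the usual flow argument for Parikh images [14].

**Proposition 3.** *Counted Walks is in NP.*

*Proof.* Add to each graph a new vertex, its hub, with edges to the initial vertices and from the final ones. The walks in question correspond to the closed walks that pass through the hub exactly once.

In each graph, guess the set $F$ of edges used by the closed walk, and check that these edges form a connected graph when directions are ignored. Introduce a variable $Z_f\ge1$ for each $f\in F$. For each vertex, require that the sum of the $Z_f$ entering it and the sum of the $Z_f$ leaving it both equal the variable of that vertex, or $1$ if it is a hub. Accept if these constraints and $E$ have a common solution in the non-negative integers.

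A suitable pair of walks gives a solution for the right guess. Conversely, given a solution, Euler's theorem applied to the multigraph with $Z_f$ copies of each $f\in F$ yields, in each graph, a closed walk with the prescribed numbers of visits. ∎

### 6.2. Satisfiability for FO²

*Proof of Theorem 1 (upper bound).* Guess a non-empty set $P$ of views and a set $K\subseteq C_P$, and check that $(P,K)$ passes the test in the proof of Proposition 1. By Lemma 1 and Proposition 1, $\varphi$ is satisfiable if and only if some pair that passes the test is the summary of a coloured structure. We express this last property as an instance of Counted Walks. Each of the two graphs has a copy of $P\times P$ as its vertex set.

The first graph generates a row while remembering the first letter of the current block. Its initial vertices are the $(p,p)$ with $p(-1)=\bot$, and its final vertices are the $(a,p)$ with $p(1)=\bot$. Whenever $p\rhd_1q$ and $\mathrm{out}(p)=\mathrm{in}(q)$, there is an edge from each $(a,p)$ to
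$$(q,q)\ \text{ if }\mathrm{out}(p)=0,\qquad\qquad(a,q)\ \text{ otherwise.}$$
The walks from an initial to a final vertex correspond, through their second components, to the rows over $P$. For $\mathrm{out}(b)=0$, the number of visits to $(a,b)$ is the number of blocks with first letter $a$ and last letter $b$.

The second graph generates a column. A vertex $(a,b)$ is initial if $a(-2)=\bot$, and final if $b(2)=\bot$. There is an edge from $(a,b)$ to $(a',b')$ whenever $b\rhd_2a'$. The walks from an initial to a final vertex are exactly the columns over $P\times P$.

Let $X_{a,b}$ and $Y_{a,b}$ be the variables of the vertex $(a,b)$ in the first and the second graph. The system $E$ consists of the following constraints.

1. For every $\delta\in P\times P$, the variable $Y_\delta$ equals the sum of the $X_{a,b}$ with $\mathrm{out}(b)=0$ and $\langle a,b\rangle=\delta$.
2. For every $p\in P$, we have $\sum_a X_{a,p}\ge1$.
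3. For every $c\in C_P$, the sum of the $X_{a,p}$ with $p(0)=c$ equals $1$ if $c\in K$, and is at least $2$ otherwise.

Constraint 1 says that the column is an arrangement of the dominoes of the blocks of the row. By Proposition 2, a row can be paired with such a column exactly when it is the word of a coloured structure. Constraints 2 and 3 say that this structure has summary $(P,K)$. So the instance is positive if and only if $(P,K)$ is the summary of a coloured structure.

Since $|P|=2^{O(|\varphi|)}$, the guess, the test and the construction of the instance take exponential time. By Proposition 3, the whole procedure runs in nondeterministic exponential time. ∎

## 7. Conclusion

The proof rests on one fact: once a structure is coloured, its blocks can be permuted in the second order in any way that matches their ends, and no view changes. The model is never shrunk, and the number of elements with each view is available in the integer program. In particular, linear constraints on the cardinalities of unary predicates can be added to $E$ without affecting the NExpTime bound.

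The argument is specific to two successors. With three, a stretch shared by two of the orders may be entered and left many times by the third, and its two ends no longer describe it. As far as we know, the complexity of that case is still open between NExpTime and the 2ExpSpace bound of [9].

## Appendix A. The lower bound

*Proof of Theorem 1 (lower bound).* We recall the classical reduction from tiling [2]. The following problem is NExpTime-hard [1, Section 6.1]. The input is a finite set of tiles, horizontal and vertical compatibility relations, and a word $w$ of $n$ tiles. The question is whether the $2^n\times2^n$ torus has a compatible tiling whose first row starts with $w$.

Use one unary predicate per tile, and $2n$ further unary predicates that give each element two binary coordinates. Quantifier-free formulas of size $O(n^2)$ can say that $y$ has the same coordinates as $x$, or those of the next cell to the right, or those of the next cell above, all modulo $2^n$. Take the sentence stating that:

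- every element carries exactly one tile, and elements with equal coordinates carry the same tile;
- for every element there is an element one cell to its right and an element one cell above it;
- horizontally or vertically adjacent elements carry compatible tiles;
- for each $j<n$, every element with coordinates $(j,0)$ carries the $(j+1)$-th tile of $w$.

This sentence has two variables and can be built in polynomial time. In any model, the second condition forces all pairs of coordinates to occur, so the model defines a tiling. Conversely, a tiling equipped with any two linear orders is a model. ∎
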